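\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Mov}{\overline{Mov}}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\mob}{mob}

\begin{document}

\title[Existence of Zariski decompositions]{A short proof of the existence of Zariski decompositions for cycle classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fulger and Lehmann that every pseudo-effective cycle class on a projective variety has a Zariski decomposition. It rests on one rounding lemma in the lattice of numerical classes. Together with a recursion over hyperplane sections, the same lemma reproves Lehmann's theorem that the mobility is continuous, so that no earlier result on mobility is assumed.
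\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Removing the fixed part of a linear series does not change its dimension. The decomposition of Zariski \cite{zariski62} on surfaces, and that of Nakayama \cite{nakayama04} in higher dimension, are asymptotic forms of this fact: a big divisor is the sum of an effective divisor and a movable divisor of the same volume. Fulger and Lehmann \cite{fl17} extended this to cycles of any codimension. The purpose of this paper is to simplify the proof of their theorem.

Let $X$ be a projective variety of dimension $n$ over an algebraically closed field. It may be singular, and the characteristic is arbitrary. Fix $0\le k<n$ and put $\rho=\frac{n}{n-k}$. The real vector space $N_k(X)$ of numerical classes of $k$-cycles contains the lattice $N_k(X)_{\mathbb Z}$ of integral classes. The effective cycles generate a cone whose closure is the \emph{pseudo-effective cone} $\Eff_k(X)$, and the interior points of $\Eff_k(X)$ are the \emph{big} classes. Allowing only members of families all of whose components dominate $X$, one obtains in the same way the \emph{movable cone} $\Mov_k(X)$.

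The role of the volume is played by the mobility. The \emph{mobility count} $\mc(\alpha)$ of an integral class is the largest number of general points that can be imposed on a family of effective cycles of class $\alpha$ (see Definition \ref{mcdef}). The \emph{mobility} is
\[
\mob(\alpha)=\limsup_{m\to\infty}\frac{\mc(m\alpha)}{m^{\rho}/n!}.
\]
For real classes it is defined by means of the following result.

\begin{thrm}[{\cite[Theorem 1.2]{lehmann16}}]\label{continuity}
The functions $\mc$ and $\mob$ are finite on $N_k(X)_{\mathbb Z}$, and $\mob$ has a unique continuous extension to $N_k(X)$ satisfying $\mob(s\alpha)=s^\rho\mob(\alpha)$ for all $s>0$.
\end{thrm}

\begin{defn}[{\cite[Definitions 5.1 and 5.12]{fl17}}]\label{zardef}
For a big class $\alpha$, an expression $\alpha=P+N$ is a \emph{Zariski decomposition} if
\[
P\in\Mov_k(X),\qquad N\in\Eff_k(X),\qquad \mob(P)=\mob(\alpha).
\]
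For a pseudo-effective class $\alpha$, it is a Zariski decomposition if $(\alpha,P)$ is a limit of pairs $(\alpha_i,P_i)$ coming from Zariski decompositions $\alpha_i=P_i+N_i$ of big classes.
\end{defn}

The theorem in question is:

\begin{thrm}[{\cite[Theorem 1.6]{fl17}}]\label{main}
Every class in $\Eff_k(X)$ has a Zariski decomposition.
\end{thrm}

As in \cite{fl17}, we take $P$ to be a limit of classes $\beta_m/m$, where $\beta_m$ is the moving part of an optimal family of class $m\alpha$. The difficulty is that the mobility measures growth along a ray, whereas the $\beta_m$ lie on different rays and $P$ may be irrational. Fulger and Lehmann overcome it by developing a theory of mobility counts for real classes. We avoid this theory by working only with lattice points. If $\gamma$ is integral and $s\gamma-P$ is big, then rounding coefficients shows that $\lceil sm\rceil\gamma-\beta_m$ is effective for large $m$. This gives $\mob(\alpha)\le\mob(s\gamma)$, and we let $s\gamma$ tend to $P$.

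The proof in \cite{fl17} takes Theorem \ref{continuity} as given. On that footing, our proof ends with Section \ref{zarsection}. We go on to prove Theorem \ref{continuity} as well, so that none of the work is left in a citation.

\begin{rmk}
Several related decompositions have been studied. Bauer \cite{bauer09} gives a short construction on surfaces by taking a largest nef subdivisor. In higher codimension there need not be a largest movable class below $\alpha$ \cite[Example 5.9]{fl17}. Lehmann and Xiao \cite{lx16} decompose curve classes by convex duality, using an intersection-theoretic volume in place of the mobility. Kyaw \cite{kyaw26} shows, for smooth varieties in characteristic zero, that the positive part of Nakayama's $\sigma$-decomposition of a cycle class has full mobility, but that part need not be movable. We know of no earlier proof of Theorem \ref{main} besides the original one.
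\end{rmk}

\subsection{Organization}
Section \ref{backgroundsection} recalls the definitions and two basic lemmas. Theorem \ref{main} is proved in Section \ref{zarsection} and Theorem \ref{continuity} in Section \ref{mobsection}. Section \ref{comparisonsection} compares the arguments with the earlier ones and records the ideas we have borrowed.

\section{Background and preliminaries}\label{backgroundsection}

Varieties are integral, subvarieties and points are closed, and cycles have integer coefficients. We fix an embedding of $X$ in a projective space, with hyperplane class $H$, and abbreviate $H^i\cap[X]$ to $H^i$.

\subsection{Numerical classes}
A $k$-cycle is numerically trivial if every polynomial of weight $k$ in Chern classes of vector bundles has degree zero on it. The quotient $N_k(X)_{\mathbb Z}$ by these cycles is free of finite rank \cite[Example 19.1.4]{fulton84}. We write $\beta\preceq\alpha$ when $\alpha-\beta\in\Eff_k(X)$. The first lemma is the strict convexity of $\Eff_k(X)$, due to \cite{flcones}; we include the argument.

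\begin{lem}\label{bounded}
As $\alpha$ ranges over a bounded subset of $N_k(X)$, the classes $\beta$ with $0\preceq\beta\preceq\alpha$ form a bounded set.
\end{lem}

\begin{proof}
It suffices to span the dual of $N_k(X)$ by functions that are non-negative on $\Eff_k(X)$. Let $E$ be a globally generated vector bundle. Its Segre classes, defined by pushing forward powers of the basepoint free class $\mathcal O(1)$ from the projective bundle of quotients, send effective classes to effective classes. Twisting by multiples of $H$ shows that every Chern class is a polynomial in such Segre classes. So the monomials of weight $k$ in these Segre classes will do.
\end{proof}

\subsection{Families of cycles}
We use the definitions of \cite{fl17}. A \emph{family} of effective $k$-cycles over a variety $W$ is a reduced closed subscheme $U\subset W\times X$ whose components are flat and dominant of relative dimension $k$ over $W$, with a positive integer attached to each component. Its \emph{members} are the cycle-theoretic fibers. They share one numerical class, the class of the family. The cone $\Mov_k(X)$ is the closed convex cone generated by the classes of families in which every component of $U$ dominates $X$.

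\begin{defn}\label{mcdef}
The mobility count of a family is the supremum of the integers $b$ for which the $b$-fold fiber product $U\times_W\dots\times_WU$ dominates $X^b$. Equivalently, the $b$-tuples of points lying on a common member are dense in $X^b$. For $\alpha\in N_k(X)_{\mathbb Z}$, we let $\mc(\alpha)$ be the supremum of the mobility counts of families of class $\alpha$, or $0$ if there are none.
\end{defn}

\begin{lem}\label{fixedpart}
Let $\alpha\in N_k(X)_{\mathbb Z}$.
\begin{enumerate}
\item If $Z$ is an effective $k$-cycle, then $\mc(\alpha)\le\mc(\alpha+[Z])$.
\item If $\alpha$ is pseudo-effective and $\mc(\alpha)$ is finite, there is a movable integral class $\beta\preceq\alpha$ with $\mc(\alpha)\le\mc(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), add $W\times Z$ to any family of class $\alpha$. For (2), take $\beta=0$ if $\mc(\alpha)=0$. Otherwise, choose a family attaining $\mc(\alpha)$ and delete the components that do not dominate $X$. They map into a proper closed subset of $X$, which general points avoid, so the mobility count is unchanged. Let $\beta$ be the class of the remaining family.
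\end{proof}

\section{Zariski decompositions}\label{zarsection}

The following rounding lemma lets us replace a ray by any sequence of lattice points with a limiting direction. Its proof does not use Theorem \ref{continuity}.

\begin{lem}\label{rounding}
Let $\beta_m\in N_k(X)_{\mathbb Z}$ be given for infinitely many positive integers $m$, and suppose that $\beta_m/m\to\beta$ in $N_k(X)$. Let $\gamma\in N_k(X)_{\mathbb Z}$ and $s\in\mathbb R_{>0}$ be such that $s\gamma-\beta$ is big. Then
\[
\limsup_{m}\frac{\mc(\beta_m)}{m^\rho/n!}\le s^\rho\mob(\gamma).
\]
\end{lem}

\begin{proof}
A convex set has the same interior as its closure, so a big class is a positive real combination of classes of subvarieties. It remains big if we first subtract small multiples of finitely many subvarieties whose classes generate the lattice. We can therefore write
\[
s\gamma-\beta=\sum_{i=1}^r a_i[V_i],
\]
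where every $a_i>0$ and the classes of the subvarieties $V_i$ generate $N_k(X)_{\mathbb Z}$. The lattice vector
\[
\lceil sm\rceil\gamma-\beta_m-\sum_{i=1}^r\lfloor ma_i\rfloor[V_i]
\]
has norm $o(m)$. Using a fixed linear section of the surjection $\mathbb Z^r\to N_k(X)_{\mathbb Z}$, write it as $\sum_i c_{m,i}[V_i]$ with integers $c_{m,i}=o(m)$. For large $m$ all the integers $\lfloor ma_i\rfloor+c_{m,i}$ are positive, so $\lceil sm\rceil\gamma-\beta_m$ is the class of an effective cycle. Lemma \ref{fixedpart}(1) gives $\mc(\beta_m)\le\mc(\lceil sm\rceil\gamma)$, and we divide by $m^\rho/n!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $\beta_m=m\beta$ and $s=1$ in Lemma \ref{rounding} gives $\mob(\beta)\le\mob(\gamma)$ for integral classes with $\gamma-\beta$ big. By homogeneity and continuity, this inequality holds for all real classes $\beta\preceq\gamma$.

Suppose that $\alpha$ is big and integral. Lemma \ref{fixedpart}(2) gives movable integral classes $\beta_m\preceq m\alpha$ with $\mc(m\alpha)\le\mc(\beta_m)$. Restrict $m$ to a sequence along which $n!\mc(m\alpha)/m^\rho\to\mob(\alpha)$. By Lemma \ref{bounded} we may also assume that $\beta_m/m$ has a limit $P$. Then $P$ is movable and $P\preceq\alpha$, so $\mob(P)\le\mob(\alpha)$. On the other hand, Lemma \ref{rounding} shows that
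\[
\mob(\alpha)\le\limsup_m\frac{\mc(\beta_m)}{m^\rho/n!}\le\mob(Q)
\]
for every rational class $Q=s\gamma$ such that $Q-P$ is big. Letting $Q\to P$ gives $\mob(\alpha)=\mob(P)$. Thus $\alpha=P+(\alpha-P)$ is a Zariski decomposition. Rescaling settles the case of big rational classes.

Any pseudo-effective class $\alpha$ is a limit of big rational classes $\alpha_i$. Choose Zariski decompositions $\alpha_i=P_i+N_i$. By Lemma \ref{bounded} a subsequence of the $P_i$ has a limit $P$. Then $P$ is movable, $\alpha-P$ is pseudo-effective, $\mob(P)=\mob(\alpha)$ by continuity, and $(\alpha,P)$ is a limit of the pairs $(\alpha_i,P_i)$. So Definition \ref{zardef} is satisfied, whether or not $\alpha$ is big.
\end{proof}

\section{Mobility for $\mathbb R$-classes}\label{mobsection}

In this section we prove Theorem \ref{continuity}. Lemma \ref{rounding} controls the mobility inside the big cone. What remains is to show that the mobility is finite and tends to zero at the boundary. Both facts come from a single estimate.

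We use two classical results, valid in every characteristic.
\begin{itemize}
\item \emph{Bertini's theorem} \cite[Th\'eor\`eme 6.3]{jouanolou83}. A general hyperplane section of an embedded projective variety of dimension at least $2$ is integral.
\item \emph{Chow varieties} \cite[\S I.3--I.4]{kollar96}, \cite[\S10.3, \S19.1]{fulton84}. The effective $j$-cycles of bounded degree on an embedded projective variety $Y$ are the points of a projective scheme. The incidence relation between cycles and points of $Y$ is closed. Cycles in the same connected component are numerically equivalent.
\end{itemize}

\subsection{Blocking points}
Let $\deg_j$ be the degree function on $N_j(X)$, and let $D=\deg X$. A \emph{weight} on $j$-cycles is a linear function $w:N_j(X)\to\mathbb R$ such that $w\ge\deg_j$ on $\Eff_j(X)$. We set
\[
L(w)=w(H^{n-j}),
\]
so that $L(w)\ge D\ge1$.

\begin{defn}
Let $w$ be a weight on $j$-cycles and let $x>0$. A tuple of points of a subvariety $Y\subset X$ is \emph{$(w,x)$-blocking in $Y$} if it does not lie on any effective $j$-cycle $Z$ on $Y$ with $w([Z])\le x$.

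For $j\le d\le n$, let $B_d(w,x)$ be the least $b\ge 1$ such that every $d$-dimensional subvariety of class $H^{n-d}$ has a $(w,x)$-blocking $b$-tuple. If there is no such $b$, set $B_d(w,x)=\infty$.
\end{defn}

The function $B_d(w,x)$ is non-decreasing in $x$. The effective cycles on $Y$ of weight at most $x$ have degree at most $x$, so they make up finitely many connected components of the Chow variety of $Y$. Since these are projective, \emph{the blocking $b$-tuples form an open subset of $Y^b$}. One blocking tuple, however special, therefore shows that a general tuple is blocking.

\begin{lem}\label{recursion}
Let $1\le j<d\le n$ and let $w$ be a weight on $j$-cycles. For every $x>0$ and every positive integer $u$,
\[
B_d(w,x)\le u\,\bigl(B_{d-1}(w,x/u)+B_{d-1}(\deg_{j-1},x)\bigr).
\]
\end{lem}

\begin{proof}
Call the two terms in parentheses $b'$ and $b''$; we may assume they are finite. Let $Y$ be a subvariety of class $H^{n-d}$. Choose distinct integral hyperplane sections $Y_i=Y\cap H_i$ for $1\le i\le u$. They have class $H^{n-d+1}$. On each $Y_i$ choose $b'+b''$ general points. None of these lies on another of the sections. By openness, any $b'$ of them are $(w,x/u)$-blocking in $Y_i$, and any $b''$ of them are $(\deg_{j-1},x)$-blocking in $Y_i$.

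Suppose that an effective $j$-cycle $Z$ on $Y$ of weight at most $x$ contains all $u(b'+b'')$ points. Let $Z_i$ be the part of $Z$ formed by the components that lie in $Y_i$ and in no other of the sections. Since $\sum_iZ_i\le Z$, we can fix $i$ with $w([Z_i])\le x/u$. Let $Z'$ be the part of $Z$ formed by the components that do not lie in $Y_i$. Then $Z'\cdot H_i$ is an effective $(j-1)$-cycle on $Y_i$ of degree at most $x$.

Each of the $b'+b''$ points chosen on $Y_i$ lies on $Z_i$ or on $Z'\cdot H_i$. But the first cycle contains fewer than $b'$ of them, and the second fewer than $b''$. This contradiction shows that the chosen points are $(w,x)$-blocking in $Y$.
\end{proof}

\begin{prop}\label{estimate}
Let $0\le j<d\le n$ and let $w$ be a weight on $j$-cycles. Then
\[
\limsup_{x\to\infty}\frac{B_d(w,x)}{x^{d/(d-j)}}\le 2^dD\,L(w)^{-1/\binom{d-1}{j}}.
\]
\end{prop}

\begin{proof}
Write $L=L(w)$. If $j=0$, then each point has weight $L/D$, so $B_d(w,x)\le xD/L+1$ and the claim holds. This includes the case $d=1$.

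For $j\ge1$ we use induction on $d$. Apply Lemma \ref{recursion} with
\[
x=t^{d-j},\qquad \delta=L^{-1/\binom{d-1}{j}},\qquad u=\lfloor\delta t\rfloor+1,
\]
and let $t\to\infty$. Since $u\sim\delta t$, it suffices to bound each of the two terms in parentheses by $(2^{d-1}D+o(1))\,t^{d-1}$.

For $B_{d-1}(\deg_{j-1},x)$ this follows from the inductive hypothesis, as $L(\deg_{j-1})\ge1$. Now consider $B_{d-1}(w,x/u)$. If $d-1=j$, then $\delta=1/L$ and $x/u<L$. A non-zero effective $j$-cycle on a subvariety of class $H^{n-j}$ has weight at least $L$, so $B_{d-1}(w,x/u)=1$. If $d-1>j$, then $x/u\to\infty$ and
\[
(x/u)^{\frac{d-1}{d-1-j}}\le t^{d-1}\,\delta^{-\frac{d-1}{d-1-j}}=t^{d-1}L^{1/\binom{d-2}{j}},
\]
so the inductive hypothesis again gives the bound.
\end{proof}

\subsection{Continuity}

\begin{proof}[Proof of Theorem \ref{continuity}]
Let $w$ be a weight on $k$-cycles. Take $\gamma\in N_k(X)_{\mathbb Z}$ and $a>0$ with $w(\gamma)\le a$. By openness, $\mc(m\gamma)<B_n(w,ma)$ for all $m\ge1$. Proposition \ref{estimate} then shows that $\mc(\gamma)$ is finite and that
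\begin{equation}\label{mobbound}
\mob(\gamma)\le C\,a^\rho L(w)^{-\theta},\qquad\text{where } C=2^nn!\,D\ \text{ and }\ \theta=1/\tbinom{n-1}{k}.
\end{equation}

Uniqueness of the extension follows from the density of rational classes. For existence, define
\[
f(\alpha)=\inf\bigl\{\,s^\rho\mob(\gamma)\ \bigm|\ s>0,\ \gamma\in N_k(X)_{\mathbb Z},\ s\gamma-\alpha\text{ is big}\,\bigr\}
\]
for $\alpha\in N_k(X)$. This function is finite, non-negative, homogeneous of degree $\rho$, and non-decreasing for $\preceq$. It is upper semicontinuous because bigness is an open condition.

We claim that $f(\alpha)=0$ when $\alpha$ is not big. Choose a non-zero linear function $\ell$ that is non-negative on $\Eff_k(X)$ and has $\ell(\alpha)\le0$. Some $k$-dimensional subvariety $V$ has $\ell([V])>0$. Cutting $X$ by $n-k$ general hypersurfaces of large degree $q$ containing $V$ shows that $[V]\preceq q^{n-k}H^{n-k}$, and hence $\ell(H^{n-k})>0$. The weights $w_c=\deg_k+c\ell$, for $c>0$, therefore satisfy $L(w_c)\to\infty$ as $c\to\infty$.

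Fix $a>\max\{0,\deg_k\alpha\}$. For each $c$ we have $w_c(\alpha)<a$, so there is a rational class $s\gamma$ near $\alpha$ such that $s\gamma-\alpha$ is big and $w_c(\gamma)<a/s$. By \eqref{mobbound},
\[
f(\alpha)\le s^\rho\mob(\gamma)\le C\,a^\rho L(w_c)^{-\theta}.
\]
Letting $c\to\infty$ proves the claim.

A non-negative upper semicontinuous function is continuous wherever it vanishes, so $f$ is continuous at every class that is not big. If $\alpha$ is big and $0<\epsilon<1$, then all $\alpha'$ near $\alpha$ satisfy $(1-\epsilon)\alpha\preceq\alpha'\preceq(1+\epsilon)\alpha$. Hence $(1-\epsilon)^\rho f(\alpha)\le f(\alpha')\le(1+\epsilon)^\rho f(\alpha)$, and $f$ is continuous at $\alpha$ too.

Finally, let $\alpha$ be integral. Lemma \ref{rounding} with $\beta_m=m\alpha$ gives $0\le\mob(\alpha)\le f(\alpha)$. If $\alpha$ is not big, both values are zero. If $\alpha$ is big, taking $\gamma=\alpha$ and letting $s$ decrease to $1$ gives $f(\alpha)\le\mob(\alpha)$. So $f$ extends $\mob$.
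\end{proof}

\begin{rmk}
Lehmann also proves that the mobility of a big class is positive. That fact is not used anywhere above.
\end{rmk}

\section{Comparison with earlier arguments}\label{comparisonsection}

\subsection{Zariski decompositions}
The construction of $P$ as a limit of moving parts, and the passage from rational to real classes, come from \cite[Theorem 5.4]{fl17}. Lemma \ref{fixedpart} records observations made there and in \cite[\S4]{lehmann16}.

The change lies in the proof that $P$ has full mobility. In \cite[\S4]{fl17} one introduces acceptable cones $\mathcal K$ and two further functions $\mc_{\mathcal K}$ and $\mob_{\mathcal K}$. One proves that $\mob_{\mathcal K}$ is homogeneous, that adding a fixed cycle does not affect the asymptotics of $\mc$, and that one translation makes every lattice point of $\mathcal K$ effective. The last step invokes a theorem of Khovanskii \cite[\S3, Proposition 3]{khovanskii92}. These facts are combined to prove $\mob_{\mathcal K}=\mob$.

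Lemma \ref{rounding} replaces all of this. Rounding coefficients is a familiar device in the study of semigroups, and it also underlies Khovanskii's theorem. Here we need it only along one sequence, where an error of $o(m)$ is harmless. Lehmann \cite{lehmann17} uses a related lattice lemma, deduced from the argument in \cite{fl17}, to compare orders of growth of mobility counts.

\subsection{Continuity}
Bounding mobility counts by specializing points to a divisor and inducting on dimension is Lehmann's method; see \cite[\S4.1 and Theorem 5.12]{lehmann16}. Deducing continuity on the big cone from homogeneity and monotonicity also follows \cite[\S2.2]{lehmann16}. Slicing by many hyperplanes is modeled on the usual proof of the Schwartz--Zippel bound for points of a grid. The contribution of Section \ref{mobsection} is to run this induction with an arbitrary weight. One recursion then gives both finiteness, with $w=\deg_k$, and vanishing at the boundary, with $w=\deg_k+c\ell$.

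\end{document}
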